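\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}
\newtheorem{Cy}[Tm]{Corollary}
\theoremstyle{definition}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Rk}[Tm]{Remark}
\def\vp{\varphi}
\def\ve{\varepsilon}
\def\z{\zeta}
\def\wh{\widehat}
\def\BC{{\mathbb C}}
\def\BR{{\mathbb R}}
\def\clm{{\mathcal M}}
\def\clf{{\mathcal F}}
\def\clg{{\mathcal G}}
\def\clh{{\mathcal H}}
\def\clr{{\mathcal R}}
\def\cls{{\mathcal S}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title{A sharp Borg--Marchenko theorem and a description of all Weyl functions for the system auxiliary to the $N$-wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

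\begin{abstract}
The linear system auxiliary to the $N$-wave equation is studied for arbitrary locally integrable potentials. A necessary and sufficient condition for two potentials to coincide on $(0,l)$ is given in terms of their Weyl functions, with the optimal exponent for each entry. The Weyl functions of potentials from $L^p_{\rm loc}$, $1\le p\le\infty$, are completely described, and the inverse problem is reduced to two linear equations. A Weyl function on the semiaxis exists if the local concentration of the potential is less than $\pi/2$, and this constant is sharp. For a complex leading coefficient and potentials without symmetry, we find all sets of regular rays on which the Weyl functions determine the potential locally. Two opposite rays always suffice.
\end{abstract}

\section{Introduction}
Resonant interaction of waves is modelled by the $N$-wave, or nonlinear optics, equation
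\[
[D,u_t]-[\breve D,u_x]=\big[[D,u],[\breve D,u]\big],
\]
in which $u=u^*$ is an $m\times m$ matrix function and $D$, $\breve D$ are real diagonal matrices. Its integration in a quarter-plane rests on the spectral theory of the system
\begin{equation}\label{sys}
Y_x(x,z)=\big(izD-\z(x)\big)Y(x,z),\qquad x\ge0,
\end{equation}
where $\z=[D,u]$. Except in Section \ref{S6}, we assume that
\begin{gather}
D=\diag\{d_1,\dots,d_m\},\qquad d_1\ge\dots\ge d_m,\quad d_1>d_m,\label{D}\\
\z\in L^1_{\rm loc}[0,\infty),\qquad \z=-\z^*,\qquad \z_{kj}=0\ \text{ if } d_k=d_j,\label{pot}
\end{gather}
and we call such $\z$ a potential. If $D$ has only two distinct entries, \eqref{sys} is essentially the skew-self-adjoint Dirac system with a rectangular potential.

The Weyl theory of \eqref{sys} was built by A.~Sakhnovich for $d_1>\dots>d_m>0$ and locally bounded $\z$; see \cite{Sa08}, \cite[Ch.~4]{SSR} and the review \cite{Sa15}. In that theory a Weyl function $\vp$ exists if $\z$ is bounded, and it determines $\z$ if $\vp-I$ is square integrable on horizontal lines. The inverse problem is solvable if, in some lower half-plane and for some matrix $\alpha$,
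\begin{equation}\label{old}
\sup\|z(\vp-I)\|<\infty,\quad z(\vp-I)-\alpha\in L^2\text{ on horizontal lines},\quad\det\vp\ne0 .
\end{equation}
A Weyl function with these properties exists when $\z,\z',\z''$ are integrable \cite[Theorem 3.1]{Sa08}. The Borg--Marchenko type Theorem 3.2 of \cite{Sa08} states that if $\vp_1$, $\vp_2$ satisfy \eqref{old} and
\begin{equation}\label{oldBM}
\vp_1(z)^{-1}-\vp_2(z)^{-1}=e^{-ilzD}O(z)
\end{equation}
on a ray in the lower half-plane, then $\z_1=\z_2$ on $(0,l)$.

Local uniqueness theorems, and the $A$-function behind them, originate in Simon's work on Schr\"odinger operators \cite{Si}; see also \cite{Be,GS}. Self-adjoint Dirac systems are treated in \cite{CG,GSa}, and their Weyl functions are characterized for $L^2_{\rm loc}$ potentials in \cite{Sa16}. The skew-self-adjoint Dirac system with a locally bounded potential is treated in \cite{FKRS}. An $\ell^1$ mapping theorem for a discrete $2\times2$ counterpart was recently proved in \cite{Mn}. For general first order systems there are global results in terms of scattering data \cite{BC}, of the Weyl matrix \cite{Yu} and of the monodromy matrix \cite{Ma}.

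Here we remove \eqref{old} and replace \eqref{oldBM} by a necessary and sufficient condition. For normalized Weyl functions the result is the formula
\begin{multline}\label{main}
\sup\{l\ge0:\ \z_1=\z_2\text{ a.e. on }(0,l)\}\\
=\min_{d_k>d_j}\ \liminf_{\eta\to\infty}\frac{-\log\big|(\vp_1^{-1}\vp_2)_{kj}(-i\eta)\big|}{(d_k-d_j)\,\eta}.
\end{multline}
In particular, \eqref{oldBM} forces $\z_1=\z_2$ on the longer interval $(0,ld_1/(d_1-d_m))$, and in general on no larger one.

Section \ref{S2} collects definitions and facts from function theory. Section \ref{S3} contains the Borg--Marchenko type Theorem \ref{BM}. In Section \ref{S4} we show that the data in this theorem obey no constraint other than regularity (Theorem \ref{bij}), and we describe all nondegenerate Weyl functions (Theorem \ref{descr}). Section \ref{S5} gives a sharp sufficient condition for a Weyl function to exist. In Section \ref{S6} local uniqueness is extended to complex $D$ and to potentials without symmetry. Two lemmas are proved in the appendices.

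We write $\eta=-\Im z$, $\BC_M=\{z:\eta>M\}$ with $M>0$, and
\[
c_{kj}=d_k-d_j,\qquad\kappa=\min\{c_{kj}:c_{kj}>0\},\qquad\Delta=d_1-d_m .
\]
The matrix $X_+$ keeps the entries of $X$ with $c_{kj}>0$ and has zeros elsewhere, and $X_-=X-X_+$. We put $X^{[x]}=e^{ixzD}Xe^{-ixzD}$ and denote the matrix units by $E_{kj}$. Next, $\|X\|$ is the operator norm, $|X|=\sum|X_{kj}|$ and $\|f\|_p=\sum\|f_{kj}\|_{L^p}$. Functions of a real variable are extended by zero outside their domains, and $\wh f(z)=\int_\BR e^{-izt}f(t)\,dt$. Throughout, $1\le p\le\infty$.

\section{Preliminaries}\label{S2}
Let $w$ be the fundamental solution of \eqref{sys} with $w(0,z)=I$. By \eqref{pot},
\begin{equation}\label{w}
w(x,\bar z)^*w(x,z)=I,\quad \det w=e^{ixz\tr D},\quad\|w(x,z)\|\le\max_k e^{x\eta d_k}.
\end{equation}
We use the definition from \cite{Sa08} together with its version for an interval.

\begin{Dn}
A matrix function $\vp$, analytic in some $\BC_M$, is a \emph{Weyl function on $[0,l]$} if
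\begin{equation}\label{W}
\sup_{x\le l,\ z\in\BC_M}\|\clm(x,z)\|<\infty,\qquad\clm(x,z):=w(x,z)\vp(z)e^{-ixzD}.
\end{equation}
It is a \emph{Weyl function on the semiaxis} if \eqref{W} holds for all $l$ with the same $M$. It is \emph{normalized} if $\vp_-=I$.
\end{Dn}

A Weyl function is bounded, $\det\clm=\det\vp$, and
\begin{equation}\label{M}
\clm_x=iz[D,\clm]-\z\clm,\qquad\clm(0,z)=\vp(z).
\end{equation}
If $\vp$ is normalized, then $\clm^{-1}$ is the adjugate matrix $\adj\clm$, and so it is bounded too.

Let $\clh$ be the ring of scalar functions that are bounded and analytic in some $\BC_M$. For $f\in\clh$ put
\[
\tau(f)=\liminf_{\eta\to\infty}\big(-\eta^{-1}\log|f(-i\eta)|\big).
\]
We recall the canonical factorization and the Paley--Wiener theorem (see \cite[Ch.~1]{dB}, \cite{Le}). If $f\not\equiv0$, $|f|\le1$ in $\BC_M$ and $s=iz-M$, then
\begin{equation}\label{can}
-\log|f|=\tau(f)\,\Re s+\int_\BR\frac{\Re s}{|s-it|^2}\,d\mu(t)+\sum_\beta\log\Big|\frac{s+\bar\beta}{s-\beta}\Big| .
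\end{equation}
Here $0\le\tau(f)<\infty$, $\mu\ge0$, $\int(1+t^2)^{-1}d\mu<\infty$, and the zeros $\beta$ of $f$ in the variable $s$ satisfy $\sum\Re\beta/(1+|\beta|^2)<\infty$. Such a representation is unique. For $f,g\in\clh$ we have
\begin{gather}
|f(z)|\le e^{-\tau(f)(\eta-M)}\sup\nolimits_{\BC_M}|f|\qquad(z\in\BC_M),\label{t1}\\
\tau(fg)=\tau(f)+\tau(g),\qquad\tau(f+g)\ge\min\{\tau(f),\tau(g)\},\label{t2}
\end{gather}
where \eqref{t1} holds for every $M$ such that $f$ is bounded and analytic in $\BC_M$. Moreover,
\begin{equation}\label{t3}
\tau(\wh g)=\inf\supp g\qquad\text{if }e^{-Mt}g(t)\in L^1(0,\infty).
\end{equation}
The rule $\tau(f/g)=\tau(f)-\tau(g)$ extends $\tau$ to the field of fractions $\clf$ of $\clh$, and \eqref{t2} remains true. For a matrix $X$ over $\clf$ we put $\tau(X)=\min\tau(X_{kj})$.

\begin{Dn}
A Weyl function is \emph{proper} if $\tau(\det\vp)=0$.
\end{Dn}

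Normalized Weyl functions are proper, and so are those satisfying \eqref{old}. On an interval some condition of this kind is unavoidable, because $e^{-il\Delta z}I$ is a Weyl function on $[0,l]$ for every potential.

The next lemma belongs to the circle of Levinson's theorems on growth along sequences \cite{Lev}. A proof is included in Appendix \ref{A}.

\begin{La}\label{seq}
Suppose that, for some $\varrho>0$, nonzero points $z_n$ satisfy
\begin{equation}\label{sep}
-\Im z_n\ge\varrho|z_n|,\qquad|z_{n+1}|-|z_n|\ge\varrho,
\end{equation}
and that $\sum1/|z_n|=\infty$. Then $\liminf_n\big(\log|f(z_n)|/\Im z_n\big)=\tau(f)$ for all $f\in\clh$.
\end{La}

\section{Direct problem and Borg--Marchenko type theorem}\label{S3}

\begin{La}\label{dir}
Let $\z\in L^p(0,l)$ be a potential. There are $M$ and $a^l=a^l_+$, with $e^{-Mt}a^l\in (L^1\cap L^p)(0,\infty)$, such that $\vp^l:=I+\wh{a^l}$ is a Weyl function on $[0,l]$ and
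\begin{equation}\label{bc}
\big(w(l,z)\vp^l(z)\big)_+=0 .
\end{equation}
The corresponding $\clm(x,z)$ tends to $I$ as $\eta\to\infty$. Near a given $\z$ the number $M$ can be fixed, and the map $\z\mapsto e^{-Mt}a^l$ is Lipschitz from $L^p$ to $L^1\cap L^p$.
\end{La}

\begin{proof}
Put $x_{kj}=l$ if $c_{kj}>0$ and $x_{kj}=0$ otherwise. As in \cite{BC}, consider the equation
\begin{equation}\label{ie}
\clm_{kj}(x,z)=\delta_{kj}+\int_x^{x_{kj}}e^{izc_{kj}(x-y)}\big(\z(y)\clm(y,z)\big)_{kj}\,dy .
\end{equation}
It implies the differential equation in \eqref{M}, as well as $\clm(0,z)_-=I$ and $\clm(l,z)_+=0$. We look for $\clm=I+\wh{K(x,\cdot)}$, with $K$ supported in $t\ge0$. It suffices to solve $K=K^0+\clr K$, where for $t>0$
\begin{gather*}
K^0_{kj}(x,t)=c_{kj}^{-1}\z_{kj}(x+t/c_{kj})\qquad(K^0_{kj}=0\text{ if }c_{kj}=0),\\
(\clr f)_{kj}(x,t)=\int_x^{x_{kj}}\big(\z(y)f(y,t-|c_{kj}(x-y)|)\big)_{kj}\,dy .
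\end{gather*}
For $q=1$ and $q=p$ we use the norm $\max_{k,j}\sup_x\|e^{-Mt}f_{kj}(x,t)\|_{L^q(dt)}$, which is finite for $K^0$. The quantity
\[
\ve=\sup_x\int_0^le^{-\kappa M|x-y|}|\z(y)|\,dy
\]
is at most $\|\z\|_1$ and tends to zero as $M\to\infty$.

Let $f$ have norm $1$. By Minkowski's inequality, the entries of $\clr f$ with $c_{kj}\ne0$ have norm at most $\ve$. The entries with $c_{kj}=0$ have norm at most $\|\z\|_1$, and by \eqref{pot} they involve only those $f_{rj}$ for which $c_{rj}\neq0$. Hence $\|\clr^2\|\le\ve\|\z\|_1$, and for large $M$ the series $K=\sum_{n\ge0}\clr^nK^0$ converges in both norms.

The case $q=1$ shows that $\clm$ is bounded and tends to $I$. We take $a^l=K(0,\cdot)$. The last assertion holds because $K^0$ and $\clr$ are bounded linear functions of $\z$.
\end{proof}

\begin{La}\label{comp}
Let $\psi$ be a normalized Weyl function on $[0,l]$, and let $\vp$ be bounded and analytic in $\BC_M$. Then $\vp$ satisfies \eqref{W}, with this $M$, if and only if $\tau\big((\psi^{-1}\vp)_{kj}\big)\ge lc_{kj}$ whenever $c_{kj}>0$.
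\end{La}

\begin{proof}
We have $w\vp e^{-ixzD}=(w\psi e^{-ixzD})(\psi^{-1}\vp)^{[x]}$. The first factor and its inverse are bounded in $\BC_{M'}$ for some $M'>M$. So the statement for $\BC_{M'}$ follows from \eqref{t1}. In the strip $M<\eta\le M'$ the left-hand side is bounded by \eqref{w}.
\end{proof}

\begin{Tm}\label{BM}
Let $\vp_1$, $\vp_2$ be proper Weyl functions on $[0,l]$ for potentials $\z_1,\z_2\in L^1(0,l)$. Put $\Phi=(\adj\vp_1)\vp_2$, so that $\Phi=\vp_1^{-1}\vp_2$ in the normalized case. Let $\{z_n\}$ be as in Lemma \ref{seq}. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $\z_1=\z_2$ almost everywhere on $(0,l)$.
\item[\rm(ii)] $e^{ilzD}\Phi(z)e^{-ilzD}$ is bounded in some $\BC_M$.
\item[\rm(iii)] $\Phi_{kj}(z_n)=O\big(e^{(lc_{kj}-\ve)\Im z_n}\big)$ whenever $c_{kj}>0$ and $\ve>0$.
\item[\rm(iv)] $\tau\big((\vp_1^{-1}\vp_2)_{kj}\big)\ge lc_{kj}$ whenever $c_{kj}>0$.
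\end{enumerate}
\end{Tm}

\begin{proof}
The entries of $\Phi$ belong to $\clh$, and $\tau(\Phi_{kj})=\tau((\vp_1^{-1}\vp_2)_{kj})$. So (ii), (iii) and (iv) are equivalent by \eqref{t1} and Lemma \ref{seq}.

By \eqref{t2} and Cramer's rule, the following set of matrices over $\clf$ is a group:
\[
\clg_l=\{X:\ \tau(X)\ge0,\ \tau(X^{[l]})\ge0,\ \tau(\det X)=0\}.
\]
Condition (iv) means that $\vp_1^{-1}\vp_2\in\clg_l$. By Lemma \ref{comp}, $(\vp^l_r)^{-1}\vp_r\in\clg_l$ for $r=1,2$. Hence (iv) is equivalent to
\[
X:=(\vp_1^l)^{-1}\vp_2^l\in\clg_l .
\]
If (i) holds, then $X=I$, and (iv) follows.

For the converse we use a Liouville argument of the kind found in \cite{BC,Be}. Let $X\in\clg_l$, fix $x<l$, and let $\clm_r$ correspond to $\vp^l_r$. Consider the entire function
\begin{equation}\label{P}
P(x,z):=w_1(x,z)w_2(x,z)^{-1}=\clm_1(x,z)X^{[x]}(z)\clm_2(x,z)^{-1}.
\end{equation}
Since $X_-=I$, inequality \eqref{t1} gives $X^{[x]}=I+O(e^{-\kappa(l-x)\eta})$. Thus $P$ is bounded in some $\BC_M$ and tends to $I$ as $\eta\to\infty$. As $\det P=1$, the inverse $P^{-1}$ is bounded there too.

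By \eqref{w}, $P(x,\bar z)^*=P(x,z)^{-1}$, so $P$ is bounded for $\Im z>M$. It is bounded for $|\Im z|\le M$, again by \eqref{w}. Hence $P\equiv I$. This means that $w_1=w_2$ for $x<l$, which gives (i).
\end{proof}

\begin{Cy}\label{longer}
Let $d_m>0$, and let proper Weyl functions $\vp_1$, $\vp_2$ on the semiaxis satisfy \eqref{oldBM} on a ray in the lower half-plane. Then $\z_1=\z_2$ a.e. on $(0,ld_1/\Delta)$.
\end{Cy}

\begin{proof}
We have $\Phi=(\det\vp_1)\big(I+(\vp_1^{-1}-\vp_2^{-1})\vp_2\big)$. Hence $\Phi_{kj}=O(|z|e^{-ld_k\eta})$ on the ray for $k\ne j$. From $d_j/d_k\ge d_m/d_1$ we get $d_k\ge c_{kj}d_1/\Delta$. The ray contains a sequence as in Lemma \ref{seq}, and so (iii) holds with $ld_1/\Delta$ in place of $l$.
\end{proof}

By Lemma \ref{comp}, any two normalized Weyl functions $\psi$, $\vp$ on $[0,l]$ of the same system satisfy
\begin{equation}\label{close}
\tau(\vp-\psi)\ge\kappa l .
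\end{equation}
In view of \eqref{t3}, it follows that $a^{l'}=a^l$ on $(0,\kappa l)$ for $l'>l$. This justifies the following analogue of Simon's definition.

\begin{Dn}
The \emph{$A$-function} of a potential on the semiaxis is the function $a=a_+\in L^1_{\rm loc}[0,\infty)$ that equals $a^l$ on $(0,\kappa l)$ for each $l$. We put $a_T=\chi_{(0,T)}a$ and $\psi_T=I+\wh{a_T}$.
\end{Dn}

From \eqref{t3} we get
\begin{equation}\label{aT}
\tau(\vp^l-\psi_T)\ge\min\{\kappa l,T\}.
\end{equation}
Taking $l=T/\kappa$ and applying Lemma \ref{comp}, we see that
\begin{equation}\label{psiT}
\psi_T\text{ is a normalized Weyl function on }[0,T/\Delta].
\end{equation}

\section{Solvability of the inverse problem and description of Weyl functions}\label{S4}
Let $K\in C([0,l];L^1(0,\infty))$ vanish for $t$ outside a fixed bounded interval. We call $K$ a \emph{kernel} of the potential $\z\in L^1(0,l)$ if $\clm=I+\wh{K(x,\cdot)}$ satisfies the differential equation in \eqref{M} for all $z$.

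Put $h=K(0,\cdot)$ and $c=c_{kj}$. Variation of constants and the inverse Fourier transform turn that equation into
\begin{multline}\label{K}
K_{kj}(x,t)=h_{kj}(t+cx)-|c|^{-1}\big(\chi_{(0,x)}\z_{kj}\big)(x+t/c)\\
-\int_0^x\big(\z(y)K(y,t+c(x-y))\big)_{kj}\,dy
\end{multline}
for each $x$ and almost every $t\in\BR$. The middle term is absent when $c=0$. For $t<0$ all terms vanish unless $c>0$ and $t>-cx$. In that case, with $u=x+t/c$, equation \eqref{K} reads
\begin{equation}\label{zeta}
\z_{kj}(u)=c\,h_{kj}(cu)-c\int_0^u\big(\z(y)K(y,c(u-y))\big)_{kj}\,dy\qquad(c=c_{kj}>0).
\end{equation}
So $K$ is a kernel of $\z$ exactly when \eqref{K} holds for $t>0$ and \eqref{zeta} holds a.e. The next lemma is proved in Appendix \ref{B}.

\begin{La}\label{loc}
Let $h\in L^1(0,T)$ be any $m\times m$ matrix function such that $\int_0^{\Delta\delta}|h|\,dt\le1/100$. Then some potential on $(0,\delta)$ has a kernel $K$ with $K(0,\cdot)=h$ and $K(x,t)=0$ for $t>T+\Delta x$.
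\end{La}

To continue this local solution we use an equation of Krein's type \cite{Kr}.

\begin{Pn}\label{glob}
Let $b=b_+\in L^p(0,T)$ and $l>0$. Then $\vp=I+\wh b$ is a Weyl function on $[0,l]$ for exactly one potential $\z\in L^1(0,l)$. This potential belongs to $L^p(0,l)$, and the map $b\mapsto\z$ is locally Lipschitz in $L^p$.
\end{Pn}

\begin{proof}
Uniqueness follows from Theorem \ref{BM}.

\emph{Step 1.} The matrix $\wh b$ is nilpotent, so $\vp^{-1}$ is a polynomial in $\wh b$. Hence, for real $z$,
\[
0<(\vp^*\vp)^{-1}=I+\wh F,\qquad F\in(L^1\cap L^p)(\BR),
\]
where $F$ is a convolution polynomial in $b(t)$ and $b(-t)^*$. Define $F_x$ by $(F_x)_{kj}(t)=F_{kj}(t+c_{kj}x)$. Then $I+\wh{F_x}=(I+\wh F)^{[x]}>0$ on $\BR$. With $T_1=T+\Delta l$, consider in $L^1(0,T_1)$ the equation
\begin{equation}\label{Kr}
(S_xf)(t):=f(t)+\int_0^{T_1}f(u)F_x(t-u)\,du=-F_x(t),\qquad0<t<T_1 .
\end{equation}
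The operator $S_x$ is norm continuous in $x$. Approximating $F_x$ in $L^1$ by continuous functions, we see that $S_x-I$ is compact.

Suppose $S_xf=0$. Write $F_x$ as a bounded function plus a function of $L^1$ norm less than $1$. The Neumann series for the second part converges both in $L^1$ and in $L^2$, and so $f\in L^2$. Plancherel's theorem then gives $\int_\BR\tr\big(\wh f(I+\wh{F_x})\wh f^{\,*}\big)dz=0$, whence $f=0$.

Thus $S_x$ is invertible, and the solution $f_x$ of \eqref{Kr} is continuous in $x$. The set $\{f_x:0\le x\le l\}$ is compact in $L^1$. We can therefore choose $\delta$, with $l/\delta$ an integer, so that
\begin{equation}\label{unif}
\int_0^{\Delta\delta}|f_x|\,dt\le1/100\qquad(0\le x\le l).
\end{equation}

\emph{Step 2.} Suppose that a potential and its kernel have been constructed on $[0,n\delta]\subset[0,l]$, with $K(0,\cdot)=b$ and $K(x,t)=0$ for $t>T+\Delta x$. For $n=0$ this is trivial. We have $\clm=w\vp e^{-ixzD}$, and $w$ is unitary for real $z$. Hence $\clm^*\clm=(\vp^*\vp)^{[x]}$ on $\BR$, that is,
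\[
\clm\,(I+\wh{F_x})=(\clm^{-1})^* .
\]
Since $\clm^{-1}=\adj\clm$, the right-hand side is $I$ plus the transform of an integrable function supported in $t\le0$. So $K(x,\cdot)$ solves \eqref{Kr} and equals $f_x$.

If $n\delta<l$, then \eqref{unif} allows us to apply Lemma \ref{loc} to $h=K(n\delta,\cdot)$. This extends the potential and the kernel to $[0,(n+1)\delta]$. In finitely many steps we reach $l$. The function $\clm$ is bounded for $\Im z\le0$, so $\vp$ is a Weyl function on $[0,l]$.

\emph{Step 3.} By \eqref{Kr}, $\|K(x,\cdot)\|_p\le(1+\|f_x\|_1)\|F\|_p$. By Minkowski's inequality, the integral in \eqref{zeta} has $L^p$ norm at most
\begin{equation}\label{mink}
c^{-1/p}\,\|\z\|_1\sup\nolimits_y\|K(y,\cdot)\|_p .
\end{equation}
Hence $\z\in L^p$.

The function $F$ is a locally Lipschitz function of $b$ in $L^1\cap L^p$, and the operators $S_x^{-1}$ remain uniformly bounded near a given $b$. By \eqref{Kr}, $K(x,\cdot)$ is then locally Lipschitz in $b$, uniformly in $x$, first in $L^1$ and then in $L^p$.

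Given $K$, relation \eqref{zeta} with $\z=-\z^*$ is a real-linear equation for $\z$. In the norm $\int_0^le^{-\nu x}|\z|\,dx$ its integral operator is bounded by
\[
2\sup_y\int_0^\infty e^{-\nu t/\Delta}|K(y,t)|\,dt .
\]
By compactness this is less than $1/2$ for large $\nu$, and it stays so for nearby $b$. So $b\mapsto\z$ is locally Lipschitz into $L^1$. By the bilinear estimate \eqref{mink} it is locally Lipschitz into $L^p$.
\end{proof}

\begin{Tm}\label{bij}
{\rm(a)} Every potential $\z\in L^p(0,l)$ has exactly one Weyl function on $[0,l]$ of the form
\[
I+\wh b,\qquad b=b_+,\qquad b_{kj}\in L^p(0,c_{kj}l).
\]
The map $\z\mapsto b$ is a bijection onto $\prod_{c_{kj}>0}L^p(0,c_{kj}l)$. This map and its inverse are locally Lipschitz.

{\rm(b)} The map taking $\z$ to its $A$-function is a bijection of the potentials from $L^p_{\rm loc}[0,\infty)$ onto the set of all $a=a_+\in L^p_{\rm loc}[0,\infty)$.
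\end{Tm}

\begin{proof}
(a) Define $g=g_+$ by
\begin{equation}\label{rec}
g_{kj}=-\chi_{(c_{kj}l,\infty)}\,(a^l+a^l*g)_{kj}.
\end{equation}
This is a finite recursion, since $(a^l*g)_{kj}$ involves only those $g_{rj}$ with $c_{rj}<c_{kj}$. Put $b=a^l+g+a^l*g$. Then $b$ has the required supports and is a locally Lipschitz function of $\z$. By Lemma \ref{comp}, $I+\wh b=\vp^l(I+\wh g)$ is a Weyl function.

Let $I+\wh{b'}$ be another Weyl function of this form. By Lemma \ref{comp} and \eqref{t3}, it equals $(I+\wh b)(I+\wh{g'})$, where $g'=g'_+$ and $g'_{kj}=0$ on $(0,c_{kj}l)$. So $g'$ satisfies \eqref{rec} with $b$ in place of $a^l$, and this forces $g'=0$. The remaining statements follow from Proposition \ref{glob}.

(b) The map preserves $L^p_{\rm loc}$ by Lemma \ref{dir}. It is injective by \eqref{psiT} and Theorem \ref{BM}. Given $a$, Proposition \ref{glob} provides for each $l$ a potential in $L^p(0,l)$ with Weyl function $I+\wh{a_{\Delta l}}$. By Theorem \ref{BM}(iv) these potentials are restrictions of one potential $\z$. By \eqref{close} and \eqref{t3}, the $A$-function of $\z$ equals $a$ on every interval $(0,\kappa l)$.
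\end{proof}

By a \emph{Gauss factorization} of an invertible matrix $\vp$ over $\clf$ we mean a factorization $\vp=UL$ over $\clf$ with $U_-=I$ and $L_+=0$. There is at most one. Together with Theorem \ref{bij}(b), the next theorem describes all nondegenerate Weyl functions.

\begin{Tm}\label{descr}
Let $\vp$ be bounded and analytic in $\BC_M$, with $\det\vp\not\equiv0$. Let $\z$ be a potential with $A$-function $a$. Then $\vp$ is a Weyl function of $\z$ on the semiaxis if and only if it has a Gauss factorization $\vp=UL$ and
\begin{equation}\label{U}
\tau(U-I-\wh{a_T})\ge T\qquad\text{for all }T>0 .
\end{equation}
\end{Tm}

\begin{proof}
Let \eqref{U} hold. Then $\tau(U^{\pm1})\ge0$, and so $\tau(L)\ge0$. We have $\psi_T^{-1}\vp=(I+X)L$ with $\tau(X)\ge T$, whence $\tau((\psi_T^{-1}\vp)_+)\ge T$. By \eqref{psiT} and Lemma \ref{comp}, inequality \eqref{W} holds for $l=T/\Delta$, with $M$ independent of $T$.

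Conversely, let $\vp$ be a Weyl function. Put $\sigma=\tau(\det\vp)$, take $T$ so large that $T':=\kappa T/\Delta>\sigma$, and put $B=\psi_T^{-1}\vp$. Then $\tau(B)\ge0$, and $\tau(B_+)\ge T'$ by Lemma \ref{comp}. Hence $\tau(\det B-\det B_-)\ge T'$, and so $\tau(\det B_-)=\sigma$. It follows that
\[
B=(I+X)B_-,\qquad X=B_+(B_-)^{-1},\qquad\tau(X)\ge T'-\sigma>0 .
\]
Apply block Gaussian elimination to $I+X$, starting from the last block of equal $d_k$. Every pivot block and every Schur complement has the form $I+X'$ with $\tau(X')\ge T'-\sigma$, and so has an inverse with $\tau\ge0$. We obtain a Gauss factorization $I+X=U'L'$ with $\tau(U'-I)\ge T'-\sigma$.

Therefore $\vp=(\psi_TU')(L'B_-)$ is a Gauss factorization. Its factor $U=\psi_TU'$ does not depend on $T$, and $\tau(U-\psi_T)\to\infty$ as $T\to\infty$. Since $\tau(\psi_T-\psi_{T_0})\ge T_0$ for $T>T_0$, we get \eqref{U}.
\end{proof}

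\begin{Cy}\label{norm}
Let $\vp$ be bounded and analytic in $\BC_M$, with $\vp_-=I$. Define $\Pi$ by the Paley--Wiener representation
\[
(iz)^{-1}(\vp(z)-I)=\wh\Pi(z),\qquad e^{-Mt}\Pi\in L^2(0,\infty).
\]
Then $\vp$ is a Weyl function on the semiaxis of some potential from $L^p_{\rm loc}[0,\infty)$ if and only if $\Pi(t)=\int_0^ta(u)\,du$ a.e. for some $a\in L^p_{\rm loc}[0,\infty)$. In that case $a$ is the $A$-function.
\end{Cy}

\begin{proof}
Here $U=\vp$, and $(iz)^{-1}(\vp-I-\wh{a_T})$ is the transform of $\Pi(t)-\int_0^ta_T$. By \eqref{t3}, condition \eqref{U} says that this difference vanishes on $(0,T)$ for each $T$. Now use Theorems \ref{bij}(b) and \ref{descr}.
\end{proof}

To recover $\z$ on $(0,l)$, one takes $b=\chi_{(0,\Delta l)}\Pi'$, finds $K(x,\cdot)$ from \eqref{Kr}, and solves \eqref{zeta} with $h=b$. Both equations are linear.

\begin{Cy}\label{formula}
Let $\vp_1$, $\vp_2$ be Weyl functions of $\z_1$, $\z_2$ on the semiaxis, with $\det\vp_r\not\equiv0$ and Gauss factorizations $\vp_r=U_rL_r$. Then
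\[
\sup\{l\ge0:\z_1=\z_2\text{ a.e. on }(0,l)\}=\min_{c_{kj}>0}\tau\big((U_1^{-1}U_2)_{kj}\big)/c_{kj}.
\]
In particular, \eqref{main} holds for normalized Weyl functions, and any Weyl function on the semiaxis with $\det\vp\not\equiv0$ determines the potential.
\end{Cy}

\begin{proof}
Let $T=\Delta l$, and let $\psi_{r,T}$ correspond to $\z_r$. By \eqref{U}, $\psi_{r,T}^{-1}U_r\in\clg_l$. So $U_1^{-1}U_2\in\clg_l$ if and only if $\psi_{1,T}^{-1}\psi_{2,T}\in\clg_l$. It remains to use \eqref{psiT} and Theorem \ref{BM}.
\end{proof}

\begin{Rk}
Let $c_{kj}>0$ and $f\in\clh$. By Corollary \ref{norm}, $\vp_2=I+z^{-2}fE_{kj}$ is a Weyl function of some $\z_2$, while $\vp_1=I$ corresponds to $\z_1=0$. By Corollary \ref{formula}, $\inf\supp\z_2=\tau(f)/c_{kj}$. So no entry can be omitted in Theorem \ref{BM}, and no exponent can be lowered.

For $(k,j)=(1,m)$ and $f=e^{-ild_1z}$ (with $d_m>0$), conditions \eqref{old} and \eqref{oldBM} hold. Hence the interval in Corollary \ref{longer} is optimal.

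Finally, suppose that \eqref{sep} holds but $\sum1/|z_n|<\infty$, and let $f$ be the Blaschke product with zeros $z_n$. Then $\vp_1(z_n)=\vp_2(z_n)$ for all $n$, and yet the potentials coincide on no interval $(0,l)$. So the divergence of the series is necessary.
\end{Rk}

\section{Existence of a Weyl function on the semiaxis}\label{S5}
Every potential has an $A$-function, and has Weyl functions on all finite intervals. On the semiaxis we use the quantity
\[
\omega(\z)=\lim_{\delta\to0}\ \sup_{x\ge0}\int_x^{x+\delta}\|\z(y)\|\,dy .
\]
It vanishes if $\z$ is integrable or periodic, and also if $\sup_x\int_x^{x+1}\|\z\|^q<\infty$ for some $q>1$. The constant below is the one found by Klaus and Shaw \cite{KS} for the appearance of eigenvalues of the Zakharov--Shabat system. The proof of part (a) refines the construction used for bounded potentials in \cite[Ch.~4]{SSR}.

\begin{Tm}
{\rm(a)} If $\omega(\z)<\pi/2$, then there is a unique normalized Weyl function on the semiaxis.

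{\rm(b)} For each $D$ there is a potential $\z\in C^\infty[0,\infty)$ with $\omega(\z)=\pi/2$ such that $\det\vp\equiv0$ for all its Weyl functions on the semiaxis.
\end{Tm}

\begin{proof}
(a) Uniqueness follows from \eqref{close}. Choose $\ve,\delta>0$ so that $\int_x^{x+\delta}\|\z\|\le\pi/2-3\ve$ for all $x$. The integral of $\|\z\|$ over any interval of length $s$ is then at most $\pi/2-3\ve+\pi s/(2\delta)$. Define $M$ by $\kappa M\sin\ve\cos\ve=\pi/(2\delta)$.

Fix $l$, a point $z\in\BC_M$ and an index $r$ with $d_r>d_{r+1}$. Let $Y=(Y_1,Y_2)\in\BC^r\oplus\BC^{m-r}$ be a nonzero solution of \eqref{sys} with $Y_1(l)=0$. Put $\theta=\arctan(\|Y_1\|/\|Y_2\|)\in[0,\pi/2]$. The diagonal blocks of $\z$ are skew-Hermitian. So, where $0<\theta<\pi/2$, we have
\[
\|Y_1\|'\ge\eta d_r\|Y_1\|-\|\z\|\,\|Y_2\|,\qquad\|Y_2\|'\le\eta d_{r+1}\|Y_2\|+\|\z\|\,\|Y_1\|,
\]
and hence $\theta'\ge\kappa\eta\sin\theta\cos\theta-\|\z\|$.

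Suppose that $\theta(0)\ge\pi/2-\ve$. As $\theta(l)=0$, there is an interval, of length $s$ say, on which $\theta$ passes from $\pi/2-\ve$ to $\ve$ and stays between these values. Integration over it gives the contradiction
\[
-\frac\pi2+2\ve\ \ge\ \frac{\pi s}{2\delta}-\Big(\frac\pi2-3\ve+\frac{\pi s}{2\delta}\Big)=-\frac\pi2+3\ve .
\]
So $\|Y_1(0)\|\le\cot\ve\,\|Y_2(0)\|$. For the blocks of $Q=w(l,z)^{-1}$ this means that $Q_{22}$ is invertible and $\|Q_{12}Q_{22}^{-1}\|\le\cot\ve$ in $\BC_M$.

Let $d_j=d_{r+1}$. By \eqref{bc} and the normalization, the first $r$ entries of the $j$th column of $\vp^l$ form a column of $Q_{12}Q_{22}^{-1}$. Varying $r$, we see that all entries of $\vp^l-I$ continue analytically to $\BC_M$ and are bounded there by $\cot\ve$. By \eqref{close} and \eqref{t1},
\[
|\vp^{l'}_{kj}(z)-\vp^l_{kj}(z)|\le2\cot\ve\;e^{-\kappa l(\eta-M)}\qquad(l'>l).
\]
So $\vp^l$ converges in $\BC_M$ to a bounded analytic $\vp$ with $\vp_-=I$ and $\tau(\vp-\vp^l)\ge\kappa l$. By \eqref{aT} and Theorem \ref{descr}, $\vp$ is a Weyl function.

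(b) We take $\z=q\,(E_{m1}-E_{1m})$ with $q=\sum_{n\ge1}s_n\rho_n$, $s_n\in\BR$. Here $\rho_n\ge0$ is smooth, has integral $1$ and is supported in $[x_n,y_n]$, where $y_n=x_n+1/(n^2\Delta)$ and $x_1=0$.

Suppose that $x_n$ has been chosen and $q$ is defined on $[0,x_n]$. For $z=-in$ the polar angle $\theta$ of the real vector $(w_{11},w_{m1})$ satisfies $\theta'=-n\Delta\sin\theta\cos\theta-q$. Hence $|\theta(y_n)-\theta(x_n)+s_n|\le1/n$. By continuity we can choose $|s_n|\le\pi/2+1/n$ so that $w_{11}(y_n,-in)=0$. Put
\[
g_n(z)=e^{-izd_1y_n}w_{11}(y_n,z),\qquad f_n(z)=-e^{-izd_1y_n}w_{1m}(y_n,z).
\]
By \eqref{w} these functions are bounded by $1$ for $\eta\ge0$. The other entries in the first row of $w$ vanish, so $f_n(-in)\ne0$. Now choose $x_{n+1}\ge y_n+1$ with
\[
e^{-\kappa x_{n+1}}\le e^{-n^2}|f_n(-in)| .
\]
This defines a smooth potential with $\omega(\z)\le\pi/2$.

Suppose it has a Weyl function with $\det\vp\not\equiv0$. In Theorem \ref{descr}, write $U_{1m}=f/g$, where $f,g$ are analytic and bounded by $1$ in some $\BC_M$ and $g\not\equiv0$. Let $l=x_{n+1}$. Since $\z=0$ on $(y_n,l)$, relation \eqref{bc} gives $\vp^l_{1m}=f_n/g_n$. By \eqref{aT} and \eqref{U}, $\tau(g_nf-f_ng)\ge\kappa l$.

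For $n\ge M+1$ we apply \eqref{t1} at $z=-in$, where $g_n$ vanishes, and get $|g(-in)|\le2e^{-n^2}$. By Lemma \ref{seq}, $\tau(g)=\infty$, which contradicts $g\not\equiv0$. Finally, part (a) shows that $\omega(\z)=\pi/2$.
\end{proof}

\section{Systems with a complex matrix $D$}\label{S6}
Now let $D$ be any complex diagonal matrix. Of $\z\in L^1(0,l)$ we require only that $\z_{kj}=0$ when $d_k=d_j$. Put $\gamma_{kj}(z)=\Re(izc_{kj})$. A point $z\ne0$, and the ray from the origin through it, are called \emph{regular} if $\gamma_{kj}(z)\ne0$ whenever $c_{kj}\ne0$.

\begin{Dn}
A \emph{Weyl function along a regular ray} is a matrix function $\vp$, defined for large $z$ on the ray, such that $\vp_{kj}=\delta_{kj}$ when $\gamma_{kj}\le0$, and $\clm=w\vp e^{-ixzD}$ is bounded for these $z$ and $0\le x\le l$.
\end{Dn}

Such a function always exists. Indeed, in \eqref{ie} put $x_{kj}=l$ if $\gamma_{kj}>0$ and $x_{kj}=0$ otherwise. Let $R$ be the resulting integral operator in $C[0,l]$. The estimates in the proof of Lemma \ref{dir} apply, with $\kappa M$ replaced by $\min_{c_{kj}\ne0}|\gamma_{kj}(z)|$. They show that $R$ stays bounded, while $R^2\to0$ and $RI\to0$ along the ray. So \eqref{ie} is solvable for large $z$, and $\clm\to I$ uniformly in $x$. We call the corresponding $\vp=\clm(0,\cdot)$ \emph{standard}.

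\begin{Tm}
Let $\cls$ be a set of regular rays such that
\begin{equation}\label{rays}
\text{whenever }c_{kj}\ne0,\text{ we have }\gamma_{kj}>0\text{ on some ray of }\cls .
\end{equation}
For example, $\cls$ may consist of two opposite rays. Along each ray of $\cls$, let Weyl functions $\vp_1$, $\vp_2$ of $\z_1$, $\z_2$ be given. Then $\z_1=\z_2$ a.e. on $(0,l)$ if and only if
\begin{equation}\label{sub}
\limsup_{|z|\to\infty}|z|^{-1}\log\big\|e^{ilzD}\vp_1(z)^{-1}\vp_2(z)e^{-ilzD}\big\|\le0
\end{equation}
on each ray of $\cls$. If \eqref{rays} fails, there are two different constant potentials with a common Weyl function along every ray of $\cls$.
\end{Tm}

\begin{proof}
On a regular ray, put $X=\vp_1^{-1}\vp_2$ for any choice of Weyl functions. Formula \eqref{P} holds, and $\clm_1^{\pm1}$, $\clm_2^{\pm1}$ are bounded because their determinants equal $1$. If the potentials coincide, then $P=I$. So $X^{[l]}$ is bounded and \eqref{sub} holds.

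Conversely, assume \eqref{sub}. The function $P(x,\cdot)$ is entire and of exponential type. The indicator of a nonzero scalar function of this kind is the support function of a convex compact set \cite{Le}. Taking the maximum over the entries, we see that
\[
H(x,z)=\limsup_{r\to\infty}r^{-1}\log\|P(x,rz)\|
\]
is convex in $z\in\BC$. For regular $z$ we have $X_{kj}=\delta_{kj}$ when $\gamma_{kj}\le0$, and so \eqref{P} gives
\begin{equation}\label{H}
H(x,z)=\max\Big\{0,\ \max_{\gamma_{kj}(z)>0}\big(\beta_{kj}(z)+x\gamma_{kj}(z)\big)\Big\},
\end{equation}
where $\beta_{kj}(z)=\limsup r^{-1}\log|X_{kj}(rz)|\in[-\infty,0]$. By \eqref{sub}, $H(x,\cdot)=0$ on the rays of $\cls$ for all $x\le l$.

Let $x_0\ge0$ be the largest number such that $\z_1=\z_2$ a.e. on $(0,x_0)$, and suppose that $x_0<l$. Then $H(x_0,\cdot)=0$. By \eqref{H}, for each regular $z$ and all sufficiently small $\ve>0$,
\[
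H(x_0+\ve,z)=\ve G(z),
\]
where $G(z)\ge0$ is the value at $z$ of one of the real-linear forms $0$, $\gamma_{kj}$. The function $G$ inherits the convexity inequality for any three collinear regular points. In particular, it is continuous on the set of regular points, which is a union of open convex sectors.

We claim that $G=0$. Suppose $G(z_0)>0$. Moving $z_0$ slightly, we may assume that different forms take different values at $z_0$. By continuity, $G$ coincides near $z_0$ with a single form $\gamma_{kj}$, where $c_{kj}\ne0$. By \eqref{rays}, there is a point $z_1$ on a ray of $\cls$ with $\gamma_{kj}(z_1)>0$. Since $G(z_1)=0$, for small $t>0$ we get the contradiction
\[
(1-t)\gamma_{kj}(z_0)+t\gamma_{kj}(z_1)=G\big((1-t)z_0+tz_1\big)\le(1-t)\gamma_{kj}(z_0).
\]

Now take three regular rays that divide the plane into angles less than $\pi$, and use the standard Weyl functions on them. Since $G=0$, there is $x_1\in(x_0,l]$ with $H(x_1,\cdot)=0$ on all three rays. For $x<x_1$, formula \eqref{H} shows that $X^{[x]}\to I$ along them, and so $P(x,z)\to I$. By the Phragm\'en--Lindel\"of and Liouville theorems, $P(x,\cdot)\equiv I$ for $x<x_1$. This contradicts the choice of $x_0$.

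Finally, if \eqref{rays} fails, then for some $c_{kj}\ne0$ we have $\gamma_{kj}<0$ on all rays of $\cls$. For $\z=E_{kj}$ the function
\[
w(x,z)e^{-ixzD}=I-E_{kj}\int_0^xe^{izc_{kj}y}\,dy
\]
is bounded on these rays. So $I$ is a Weyl function along them both for $\z=E_{kj}$ and for $\z=0$.
\end{proof}

\appendix
\section{Appendix}\label{A}
\begin{proof}[Proof of Lemma \ref{seq}]
We may assume that $f\not\equiv0$ and $|f|\le1$ in $\BC_M$. Put $s_n=iz_n-M$. For large $n$ these points lie in the angle $\Re s\ge\varrho|s|/2$, and below $s$ stays in this angle. The last two terms of \eqref{can} are nonnegative, so it suffices to show that they are $o(|s|)$ along a subsequence of $\{s_n\}$.

We have $|s|^2+t^2\le C|s-it|^2$, so the integral is $o(|s|)$ by dominated convergence. If $|s-\beta|\ge\Re s/2$, then
\[
\log\Big|\frac{s+\bar\beta}{s-\beta}\Big|\le\frac{2\,\Re s\,\Re\beta}{|s-\beta|^2}\le\frac{C|s|\,\Re\beta}{|s|^2+|\beta|^2}.
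\]
So these zeros also contribute $o(|s|)$.

For $R=2,4,8,\dots$ put $\Lambda_R=\{s_n:R\le|s_n|<2R\}$. For $s\in\Lambda_R$ the remaining zeros belong to
\[
Z_R=\{\beta:\ \Re\beta\ge\varrho R/4,\ |\beta|\le3R\}.
\]
Let $N_R=1+\#Z_R$, counting multiplicities. Each zero lies in a bounded number of the sets $Z_R$, so $\sum_RN_R/R<\infty$. On the other hand, $\sum_R\#\Lambda_R/R=\infty$. Hence $\#\Lambda_R\ge2N_R$ for infinitely many $R$. Fix such an $R$.

We have $|s_n-\beta|\ge\big||z_n|-|\beta+M|\big|$. For each $\beta\in Z_R$ the right-hand side is less than $\varrho/2$ for at most one $n$. Remove these points from $\Lambda_R$ and keep $N_R$ of the others. By \eqref{sep}, the $\nu$th smallest distance from a given $\beta\in Z_R$ to the kept points is at least $\varrho\nu/4$. Also $|s_n+\bar\beta|\le5R$. So the term of \eqref{can} belonging to $\beta$, averaged over the kept points, is at most
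\[
\frac1{N_R}\sum_{\nu=1}^{N_R}\log\frac{20R}{\varrho\nu}\le\log\frac{20eR}{\varrho N_R}.
\]
At one of the kept points the whole set $Z_R$ therefore contributes at most $N_R\log\big(20eR/(\varrho N_R)\big)$. This is $o(R)$, because $N_R/R\to0$.
\end{proof}

\section{Appendix}\label{B}
\begin{proof}[Proof of Lemma \ref{loc}]
Let $\z$ be a potential on $(0,\delta)$ with $\|\z\|_1\le1/25$. Equation \eqref{K}, taken for $t>0$, is a linear equation in $C([0,\delta];L^1(0,\infty))$ whose integral operator has norm at most $\|\z\|_1$. So it has a unique solution $K$. All iterates vanish for $t>T+\Delta x$, and hence so does $K$.

Let $\Theta\z$ be the potential whose entries with $c_{kj}>0$ are given by the right-hand side of \eqref{zeta}. We need a fixed point of $\Theta$. Put
\[
N(K)=\sup_{x\le\delta}\int_0^{\Delta(\delta-x)}|K(x,t)|\,dt .
\]
If $t\le\Delta(\delta-x)$ and $y\le x$, then $t+c_{kj}(x-y)\le\Delta(\delta-y)$. So \eqref{K} and \eqref{zeta} give
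\[
N(K)\le\tfrac1{100}+\|\z\|_1+\|\z\|_1N(K),\qquad\|\Theta\z\|_1\le2\big(\tfrac1{100}+\|\z\|_1N(K)\big).
\]
Hence $N(K)\le1/19$ and $\|\Theta\z\|_1\le1/25$.

For two potentials $\z_1,\z_2$ in this ball, with solutions $K_1,K_2$, the same estimates give
\[
N(K_1-K_2)\le\big(1+\tfrac1{19}\big)\|\z_1-\z_2\|_1+\tfrac1{25}N(K_1-K_2).
\]
So $N(K_1-K_2)\le2\|\z_1-\z_2\|_1$, and
\[
\|\Theta\z_1-\Theta\z_2\|_1\le2\big(\tfrac1{19}+\tfrac2{25}\big)\|\z_1-\z_2\|_1\le\tfrac12\|\z_1-\z_2\|_1 .
\]
Thus $\Theta$ is a contraction of the ball, and its fixed point is the required potential.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BC} R. Beals and R.R. Coifman, Scattering and inverse scattering for first order systems, Comm. Pure Appl. Math. 37 (1984), 39--90.
\bibitem{Be} C. Bennewitz, A proof of the local Borg--Marchenko theorem, Comm. Math. Phys. 218 (2001), 131--132.
\bibitem{dB} L. de Branges, \emph{Hilbert Spaces of Entire Functions}, Prentice-Hall, 1968.
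\bibitem{CG} S. Clark and F. Gesztesy, Weyl--Titchmarsh $M$-function asymptotics, local uniqueness results, trace formulas, and Borg-type theorems for Dirac operators, Trans. Amer. Math. Soc. 354 (2002), 3475--3534.
\bibitem{FKRS} B. Fritzsche, B. Kirstein, I.Ya. Roitberg and A.L. Sakhnovich, Skew-self-adjoint Dirac systems with a rectangular matrix potential: Weyl theory, direct and inverse problems, Integral Equations Operator Theory 74 (2012), 163--187.
\bibitem{GSa} F. Gesztesy and A. Sakhnovich, The inverse approach to Dirac-type systems based on the $A$-function concept, arXiv:1903.00779.
\bibitem{GS} F. Gesztesy and B. Simon, On local Borg--Marchenko uniqueness results, Comm. Math. Phys. 211 (2000), 273--287.
\bibitem{KS} M. Klaus and J.K. Shaw, On the eigenvalues of Zakharov--Shabat systems, SIAM J. Math. Anal. 34 (2003), 759--773.
\bibitem{Kr} M.G. Krein, Continuous analogues of propositions on polynomials orthogonal on the unit circle, Dokl. Akad. Nauk SSSR 105 (1955), 637--640.
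\bibitem{Le} B.Ya. Levin, \emph{Lectures on Entire Functions}, Amer. Math. Soc., 1996.
\bibitem{Lev} N. Levinson, \emph{Gap and Density Theorems}, Amer. Math. Soc., 1940.
\bibitem{Ma} M.M. Malamud, Unique determination of a system by a part of the monodromy matrix, Funct. Anal. Appl. 49 (2015), 264--278.
\bibitem{Mn} G. Mnatsakanyan, $\ell^1$ mapping properties, smoothness and decay for $SU(2)$-valued nonlinear Fourier transform, arXiv:2603.02021.
\bibitem{Sa08} A. Sakhnovich, Weyl functions, inverse problem and special solutions for the system auxiliary to the nonlinear optics equation, Inverse Problems 24 (2008), 025026; arXiv:0708.1112.
\bibitem{Sa15} A. Sakhnovich, Evolution of Weyl functions and initial-boundary value problems, arXiv:1507.08796.
\bibitem{Sa16} A. Sakhnovich, On accelerants and their analogs, and on the characterization of the rectangular Weyl functions for Dirac systems with locally square-integrable potentials on a semi-axis, arXiv:1611.00550.
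\bibitem{SSR} A.L. Sakhnovich, L.A. Sakhnovich and I.Ya. Roitberg, \emph{Inverse Problems and Nonlinear Evolution Equations}, De Gruyter, 2013.
\bibitem{Si} B. Simon, A new approach to inverse spectral theory, I. Fundamental formalism, Ann. of Math. 150 (1999), 1029--1057.
\bibitem{Yu} V.A. Yurko, An inverse spectral problem for singular non-self-adjoint differential systems, Sb. Math. 195 (2004), 1823--1854.
\end{thebibliography}
\end{document}
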